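\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{re}[thm]{Remark}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\gl}{\mathfrak{gl}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Or}{O}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Diag}{Diag}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\cha}{char}

\begin{document}
\title[Noetherianity of locally diagonal inverse limits]{A short proof of the Noetherianity of locally diagonal inverse limits}
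\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
\textit{Bik showed that the coadjoint representation of a diagonal direct limit of classical groups is Noetherian up to the group action. We give a short, elementary proof that treats all four classical types together. Over an algebraically closed field, it also determines every stable closed subset.}
\end{abstract}
\maketitle

Let $K$ be an infinite field. A chain of classical algebraic groups
$$
G_1\hookrightarrow G_2\hookrightarrow G_3\hookrightarrow\dots
$$
over $K$ gives a chain of Lie algebras, and hence restriction maps
$$
\g_1^*\twoheadleftarrow\g_2^*\twoheadleftarrow\g_3^*\twoheadleftarrow\dots
$$
between their duals. The union $G$ of the groups acts on the inverse limit $V$ of the duals. One calls $V$ \emph{$G$-Noetherian} if its $G$-stable Zariski-closed subsets satisfy the descending chain condition. Bik \cite{bik} proved that this holds when the embeddings are diagonal, with characteristic $2$ excluded for orthogonal and symplectic groups.\bigskip

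His proof moves an equation of a closed subset into an off-diagonal block, keeping its degree bounded, and then derives bounds on ranks. This is done separately for each of the four types, with six cases in type A. For $\Or_\infty$ and $\Sp_\infty$ he appeals to a theorem of Eggermont and Snowden \cite{es}, which rests on Draisma's Noetherianity theorem for polynomial functors \cite{draisma}. Over an algebraically closed field of characteristic $0$, there is also earlier work of Penkov and Petukhov \cite[Theorems 3.1 and 3.3]{pp}, who describe the relevant closed subsets in the language of Poisson ideals. They use moment maps, results on generic stabilisers and the closure order on nilpotent orbits.\bigskip

The proof below needs none of these results. It has two cases, according to how many copies of $G_i$ lie along the diagonal of $G_j$ for large $j$. If there is one copy, then prescribing a corner of a conjugate of a matrix means solving finitely many quadratic equations in infinitely many unknowns. Such a system can be made diagonal. If there are many copies, then they can be moved independently. The image of a non-zero orbit in $\g_i^*$ therefore contains a sum of many non-zero $G_i$-orbits, and one derivative shows that such a sum is as large as the centre of $\g_i$ allows.\bigskip

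Both devices have precedents. Diagonalising forms by choosing mutually orthogonal vectors is Brauer's method \cite{brauer}. That tuples of forms of high rank specialise to almost all, or all, small tuples is known in characteristic $0$ from \cite{eggermont,bdde}. Our lemma on sums of orbits is an algebraic version of an argument for compact groups; see \cite{ragozin} and \cite[Proposition 2.1]{wright}. The link between dense projections and small stabilisers is also central to \cite{pp}. Finally, the reductions in Section~\ref{sec_structure} follow \cite[\S2.1]{bik}, and diagonal blocks are conjugated independently in \cite[\S3.2]{bik}, there in order to increase a rank.

\subsection*{Notation and conventions}
We write $H^\circ$ for the identity component of an algebraic group $H$, and $\fa^\perp$ for the annihilator of a subspace $\fa$ in the dual of the ambient space. The space of all $\NN\times\NN$ matrices is $\gl_\infty$. The upper left $n\times n$ corner of a matrix $P$ is $\pr_n(P)$, and $\rk(P)=\sup_n\rk(\pr_n(P))$.

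Apart from linear algebra and the root decompositions of the classical Lie algebras, we use two textbook facts. The $K$-points of a connected reductive group over the infinite field $K$ are Zariski-dense \cite[Corollary 18.3]{borel}. A morphism of smooth irreducible varieties is dominant if its derivative at some point is surjective \cite[Theorem 4.3.6]{springer}.

\section{The main results}

By a classical group we mean $\SL_n$ (type A), the split orthogonal group $\Or_n$ (type B or D) or $\Sp_n$ with $n$ even (type C).

\begin{de}[\cite{bz}]
Let $H,H'$ be classical groups with standard representations $U,U'$. An embedding $H\hookrightarrow H'$ is \emph{diagonal} if there is an isomorphism of $H$-representations
$$
U'\cong U^{\oplus l}\oplus(U^*)^{\oplus r}\oplus K^{\oplus z}
$$
with $l+r\geq1$, where $H$ acts trivially on $K$.
\end{de}

Fix a chain of diagonal embeddings $G_1\hookrightarrow G_2\hookrightarrow\dots$. Let $W_i$ be the standard representation of $G_i$, let $n_i$ be its dimension and let $\g_i$ be the Lie algebra of $G_i$. Put
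$$
G=\bigcup_iG_i,\qquad\g=\bigcup_i\g_i,\qquad V=\g^*=\varprojlim\g_i^*.
$$
For $\xi\in V$, let $\xi_i$ be its restriction to $\g_i$. For $X\subseteq V$, let $X_i$ be the Zariski closure of $\{\xi_i\mid\xi\in X\}$ in $\g_i^*$. The space $V$ carries the inverse limit topology, in which the closure of $X$ is $\{\zeta\in V\mid\zeta_i\in X_i\text{ for all }i\}$.

\begin{main}[Bik]
Suppose that infinitely many $G_i$ have type $\mathrm{A}$, or that $\cha(K)\neq2$. Then every descending chain of $G$-stable closed subsets of $V$ is eventually constant.
\end{main}

\begin{re}
We prove this by listing the $G$-stable closed subsets for algebraically closed $K$, in Theorems~\ref{thm_one} and~\ref{thm_many}. In type A these lists are due to Bik, and in characteristic $0$ they are essentially those of \cite{pp}. For algebraically closed fields of any characteristic other than $2$, they supply the classification in types B, C and D that is asked for at the end of \cite{bik}.
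\end{re}

\section{Structure of the proof}\label{sec_structure}

We first reduce the Main Theorem to the two cases described above.

\subsection{Reduction to one family over an algebraically closed field}
If the $n_i$ are bounded, then $V$ has finite dimension and there is nothing to prove. Passing to an infinite subsequence changes neither $G$ nor $V$. So we may assume that $5\leq n_1<n_2<\dots$ and that all $G_i$ belong to one of the three families $\SL$, $\Or$, $\Sp$, with $\cha(K)\neq2$ for the last two.

The group $G_i(K)$ is dense in $G_i(\overline{K})$; for $\Or$, note that it contains a reflection and so meets both components. Each embedding is conjugate to a map of the form $g\mapsto\Diag(g,\dots,g,g^{-T},\dots,g^{-T},I)$, and hence extends to a diagonal embedding over $\overline{K}$. Let $G'$ and $V'\supseteq V$ be the limits over $\overline{K}$. Given a $G$-stable closed subset $X\subseteq V$, let $X'$ be its closure in $V'$. Each $X'_i$ is stable under $G_i(K)$, and by density under $G_i(\overline{K})$. So $X'$ is $G'$-stable. Moreover $X'\cap V=X$, since the equations of $X$ vanish on $X'$. Thus $X\mapsto X'$ preserves strict inclusions, and it suffices to treat $V'$.

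\emph{From here on, $K$ is algebraically closed.}

\subsection{Reduction to two cases}
Call $l+r$ the \emph{multiplicity} of a diagonal embedding. Multiplicities multiply under composition. After passing to a subsequence once more, either all embeddings $G_i\hookrightarrow G_{i+1}$ have multiplicity $1$, or all have multiplicity at least $2$. Sections~\ref{sec_one} and~\ref{sec_many} treat these cases, independently of each other. Both start from the following decomposition.

\begin{lm}\label{lm_split}
If $G_i\hookrightarrow G_j$ has multiplicity $m$, then $W_j=U_1\oplus\dots\oplus U_m\oplus Z$ as a $G_i$-representation, with $Z$ trivial and each $U_k$ isomorphic to $W_i$ or $W_i^*$. For $\Or$ and $\Sp$, one can arrange that the sum is orthogonal and that each $U_k$ is equivariantly isometric to $W_i$.
\end{lm}
\begin{proof}
Only the last sentence needs proof. Here $W_i\cong W_i^*$ is irreducible and non-trivial, and $W_j=(W_i\otimes K^m)\oplus Z$. By Schur's Lemma, the two summands are orthogonal and the form on the first is $\omega\otimes b$, where $\omega$ is the form of $W_i$ and $b$ is a non-degenerate bilinear form on $K^m$. The forms of $W_i$ and $W_j$ have the same symmetry, so $b$ is symmetric. Take $U_k=W_i\otimes e_k$ for an orthonormal basis $e_1,\dots,e_m$ of $(K^m,b)$.
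\end{proof}

\section{Limits of embeddings of multiplicity one}\label{sec_one}

Suppose that all multiplicities equal $1$. By Lemma~\ref{lm_split}, we can write $W_{i+1}=W_i\oplus Z_i$ with $G_i$ acting trivially on $Z_i$. (For $\SL$, we successively replace $W_{i+1}$ by its dual where necessary.) Choose bases of $W_1,Z_1,Z_2,\dots$, orthonormal for $\Or$ and symplectic for $\Sp$. Then $W=\bigcup_iW_i$ is the space of column vectors with finitely many non-zero entries, and every embedding is $g\mapsto\Diag(g,I)$. Define a matrix $J\in\gl_\infty$ and a $G$-representation $M\subseteq\gl_\infty$ as follows.
$$
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c}
&J&M&g^{-1}\cdot P\\\hline
\SL&I_\infty&\text{all matrices}&g^{-1}Pg\\
\Or&I_\infty&\text{skew-symmetric matrices}&g^TPg\\
\Sp&\Diag\left(\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right),\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right),\dots\right)&\text{symmetric matrices}&g^TPg
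\end{array}
$$
A matrix $P\in M$ represents the functional $x\mapsto\tr(J^{-1}Px)$ on $\g$, and $\pr_{n_i}(P)$ represents its restriction to $\g_i$. This is the usual identification by the trace form. It gives equivariant isomorphisms $V\cong M/KI_\infty$ for $\SL$ and $V\cong M$ for $\Or$ and $\Sp$.

Let $\rk(\xi)$ be the least rank of a matrix representing $\xi\in V$. For $k\in\ZZ_{\geq0}\cup\{\infty\}$, put $V_{\leq k}=\{\xi\in V\mid\rk(\xi)\leq k\}$.

\begin{thm}\label{thm_one}
The non-empty $G$-stable closed subsets of $V$ are
$$
V_{\leq0}\subseteq V_{\leq1}\subseteq V_{\leq2}\subseteq\dots\subseteq V_{\leq\infty}=V.
$$
In particular, $V$ is $G$-Noetherian.
\end{thm}

We call a map $q\colon F\to T$ of vector spaces \emph{quadratic} if $q(a)=\beta(a,a)$ for some bilinear map $\beta\colon F\times F\to T$.

\begin{lm}\label{lm_quadrics}
Let $q\colon F\to T$ be quadratic, with $d=\dim T<\infty$. Suppose that $q(F')$ spans $T$ for every subspace $F'\subseteq F$ of finite codimension. Then $q(a_0+F')=T$ for every such $F'$ and every $a_0\in F$.
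\end{lm}
\begin{proof}
Consider the bilinear map $b(a,a')=q(a+a')-q(a)-q(a')$. We choose $a_1,\dots,a_d$ in turn. The subspace
$$
\{a\in F'\mid b(a_0,a)=\dots=b(a_{k-1},a)=0\}
$$
has finite codimension, so it contains a vector $a_k$ with $q(a_k)$ outside the span of $q(a_1),\dots,q(a_{k-1})$. In the end $q(a_1),\dots,q(a_d)$ is a basis of $T$, and
$$
q(a_0+c_1a_1+\dots+c_da_d)=q(a_0)+c_1^2q(a_1)+\dots+c_d^2q(a_d).
$$
As every element of $K$ is a square, this takes all values in $T$.
\end{proof}

\begin{prop}\label{prop_corner}
Let $P\in M$ be a representative of $\xi\in V$ of least rank. Let $n=n_i$ and let $Q\in\pr_n(M)$ satisfy $\rk(Q)\leq\rk(\xi)$. Then $Q=\pr_n(g^{-1}\cdot P)$ for some $g\in G$.
\end{prop}
\begin{proof}
View $W^n$ as a space of $\NN\times n$ matrices. Let $F=W^n\times W^n$ for $\SL$, and let $F=\{(A,A)\mid A\in W^n\}$ for $\Or$ and $\Sp$. We look for $(A,B)\in F$ with
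\begin{equation}\label{eq_system}
A^TJB=\pr_n(J),\qquad A^TPB=Q.
\end{equation}
The left-hand sides are quadratic maps $q_J\colon F\to T_J$ and $q_P\colon F\to T_P$. Here $T_P=\pr_n(M)$, while $T_J$ consists of all $n\times n$ matrices for $\SL$, the symmetric ones for $\Or$ and the skew-symmetric ones for $\Sp$.\medskip

\emph{Step 1: Let $F'\subseteq F$ have finite codimension. Then $q_J(F')$ spans $T_J$, and if $\rk(\xi)=\infty$, then $(q_J,q_P)(F')$ spans $T_J\times T_P$.}

Every linear functional on $T_J\times T_P$ is the entrywise pairing with some $(C,D)\in T_J\times T_P$. Its composition with $(q_J,q_P)$ is the restriction to $F$ of the bilinear form
$$
\beta(A,B)=\sum_{s,t=1}^nA_s^T(C_{st}J+D_{st}P)B_t
$$
on $W^n$, where $A_s,B_t$ denote columns. Suppose that $\beta$ vanishes on $F'$. Then it vanishes on $E\times E$ for a subspace $E\subseteq W^n$ of finite codimension. Indeed, for $\SL$ take $E=\{A\mid(A,0),(0,A)\in F'\}$. For $\Or$ and $\Sp$ take $E=\{A\mid(A,A)\in F'\}$ and polarise, using that $\beta$ is symmetric and $\cha(K)\neq2$. Hence $\beta$ has finite rank, and so does each of its blocks $C_{st}J+D_{st}P$. If $D=0$ or $\rk(\xi)=\infty$, this forces $C=D=0$. Both claims follow.\medskip

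\emph{Step 2: The system \eqref{eq_system} has a solution.}

If $\rk(\xi)=\infty$, apply Lemma~\ref{lm_quadrics} to $(q_J,q_P)$. Otherwise $P$ has finite rank. Since $\rk(Q)\leq\rk(P)$, the normal forms of matrices under equivalence, and of (skew-)symmetric matrices under congruence, give an $a_0\in F$ with $q_P(a_0)=Q$. The subspace
$$
F'=\{(A,B)\in F\mid A^TP=0,\ PB=0\}
$$
has finite codimension, and $q_P$ is constant on $a_0+F'$. By Lemma~\ref{lm_quadrics}, the map $q_J$ takes the value $\pr_n(J)$ on $a_0+F'$.\medskip

\emph{Step 3: A solution $(A,B)$ extends to a group element.}

Choose $N=n_j>n$ such that $A$ and $B$ vanish below row $N$, and cut all infinite matrices off at $N$. Since $A^TJB$ is invertible, we have $K^N=\im(B)\oplus\ker(A^TJ)$. Let the columns of $g$ be those of $B$ followed by a basis of $\ker(A^TJ)$.

For $\Or$ and $\Sp$, this kernel is the orthogonal complement of $\im(B)$, and we take its basis to be orthonormal or symplectic. Then $g\in G_j$ and $\pr_n(g^TPg)=Q$. For $\SL$, we scale the last column so that $\det(g)=1$. From $A^Tg=(I_n\ 0)$ we see that the first $n$ rows of $g^{-1}$ form $A^T$. So $\pr_n(g^{-1}Pg)=Q$.
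\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_one}]
Let $X$ be non-empty, closed and $G$-stable, and let $k$ be the supremum of the ranks of its elements. Take $\zeta\in V_{\leq k}$. Each $\zeta_i$ is represented by a finite matrix $Q$ of rank at most $k$, so $\rk(Q)\leq\rk(\xi)$ for some $\xi\in X$. Proposition~\ref{prop_corner} gives $\zeta_i\in X_i$. Hence $\zeta\in X$, and $X=V_{\leq k}$. As $\ZZ_{\geq0}\cup\{\infty\}$ is well-ordered, $V$ is $G$-Noetherian.

Conversely, let $k<\infty$. For $\Or$ and $\Sp$, the set $V_{\leq k}$ is cut out by minors. For $\SL$, its closure is some $V_{\leq k'}$ by the above. A $(k+1)\times(k+1)$ minor with disjoint row and column sets is a function on $V$ that vanishes on $V_{\leq k}$ but not on $V_{\leq k+1}$. So $k'=k$.
\end{proof}

\section{Limits of embeddings of higher multiplicity}\label{sec_many}

Now suppose that all multiplicities are at least $2$. Let $\z$ be the centre of $\g$ and let $\tau\colon V\to\z^*$ be the restriction map. The centre $\z_i$ of $\g_i$ consists of the scalar matrices in $\g_i$, so it is zero unless $G_i=\SL_{n_i}$ and $\cha(K)\mid n_i$. For fixed $i$, the spaces $\z_j\cap\g_i$ with $j\geq i$ descend and have intersection $\z\cap\g_i$. Thus
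\begin{equation}\label{eq_centre}
\z_j\cap\g_i=\z\cap\g_i\quad\text{for all }j\gg i.
\end{equation}
In particular, $\dim\z\leq1$ and $G$ fixes $\z$ pointwise.

\begin{thm}\label{thm_many}
The orbit of every non-zero $\xi\in V$ has closure $\xi+\z^\perp$. The $G$-stable closed subsets of $V$ are the sets $\tau^{-1}(C)$ and $\tau^{-1}(C)\cup\{0\}$ with $C\subseteq\z^*$ closed. In particular, $V$ is $G$-Noetherian.
\end{thm}

The next lemma is classical. We recall its proof so that small characteristics are visibly covered.

\begin{lm}\label{lm_simple}
Every proper $G_i^\circ$-stable subspace of $\g_i$ lies in $\z_i$, and $[\g_i,\g_i]=\g_i$.
\end{lm}
\begin{proof}
Let $\ft$ be the Lie algebra of a maximal torus and let $e_\alpha$ be the root vectors. A stable subspace $\fa\not\subseteq\z_i$ is an ideal, and is spanned by $\fa\cap\ft$ and some of the $e_\alpha$. If $t\in\ft$ is not scalar, then $[t,e_\alpha]$ is a non-zero multiple of $e_\alpha$ for some root $\alpha$ of the form $\varepsilon_a-\varepsilon_b$ (for $\SL$) or $\varepsilon_a\pm\varepsilon_b$ (for $\Or$ and $\Sp$). So $\fa$ contains a root vector.

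The root system is irreducible because $n_i\geq5$, so the Weyl group yields all root vectors for roots of the same length. If there is a second length, one bracket reaches it, since the structure constants are $\pm1,\pm2$ and in that case $\cha(K)\neq2$. The brackets $[e_\alpha,e_{-\alpha}]$ span $\ft$, so $\fa=\g_i$. This applies in particular to $\fa=[\g_i,\g_i]$.
\end{proof}

\begin{lm}\label{lm_sum}
Let $\eta_1,\dots,\eta_m\in\g_i^*$ be non-zero, with $m\geq\dim\g_i$. Then $G_i^\circ\eta_1+\dots+G_i^\circ\eta_m$ is dense in $\eta_1+\dots+\eta_m+\z_i^\perp$.
\end{lm}
\begin{proof}
For $\eta\in\g_i^*$, the subspace $\g_i\cdot\eta\subseteq\g_i^*$ is the annihilator of
$$
\fc(\eta)=\{x\in\g_i\mid\eta([x,\g_i])=0\}\supseteq\z_i.
$$
For each $k$, the subspace $\bigcap_{h\in G_i^\circ}\fc(h\eta_k)$ is $G_i^\circ$-stable. It is proper, because $\eta_k$ does not vanish on $[\g_i,\g_i]=\g_i$. So it equals $\z_i$ by Lemma~\ref{lm_simple}. We can therefore pick $h_1,h_2,\dots\in G_i^\circ$ in turn so that $\fc(h_1\eta_1)\cap\dots\cap\fc(h_k\eta_k)$ drops in dimension at each step until it equals $\z_i$. This takes at most $m$ steps.

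As $G_i$ fixes $\z_i$ pointwise, we have a morphism
$$
(G_i^\circ)^m\to\eta_1+\dots+\eta_m+\z_i^\perp,\qquad(g_1,\dots,g_m)\mapsto g_1\eta_1+\dots+g_m\eta_m.
$$
Its derivative at $(h_1,\dots,h_m)$ has image
$$
\sum_k\g_i\cdot(h_k\eta_k)=\Big(\bigcap_k\fc(h_k\eta_k)\Big)^\perp=\z_i^\perp.
$$
So the morphism is dominant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_many}]
Let $X$ be the closure of the orbit of $\xi\neq0$. Since $G$ fixes $\z$ pointwise, $X\subseteq\xi+\z^\perp$. The main point is that
\begin{equation}\label{eq_coset}
\xi_i+\z_i^\perp\subseteq X_i\quad\text{for all }i.
\end{equation}
Fix $i$. Choose $j$ such that $\xi_j\neq0$ and $G_i\hookrightarrow G_j$ has multiplicity $m\geq\dim\g_i$, and decompose $W_j$ as in Lemma~\ref{lm_split}. For $h\in G_i$, let $\varphi_k(h)$ act as $h$ on $U_k$ and as the identity on the other summands. This defines embeddings $\varphi_1,\dots,\varphi_m\colon G_i\to G_j$ that commute with one another and whose product is the given embedding. For $\eta\in\g_j^*$, put $\eta^{(k)}=\eta\circ\mathrm{d}\varphi_k\in\g_i^*$. Then
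\begin{equation}\label{eq_blocks}
\big(\varphi_1(h_1)\cdots\varphi_m(h_m)\,\eta\big)\big|_{\g_i}=h_1\eta^{(1)}+\dots+h_m\eta^{(m)}
\end{equation}
for all $h_1,\dots,h_m\in G_i$.

By Lemma~\ref{lm_simple}, the $G_j^\circ$-conjugates of $\mathrm{d}\varphi_k(\g_i)$ span $\g_j$. So the condition $(g\xi_j)^{(k)}\neq0$ defines a non-empty open subset of $G_j^\circ$. Since $G_j^\circ$ is irreducible, these $m$ open sets have dense intersection. For $g$ in the intersection, \eqref{eq_blocks} with $\eta=g\xi_j$ and Lemma~\ref{lm_sum} give
$$
(g\xi)_i+\z_i^\perp\subseteq X_i.
$$
This is a closed condition on $g$, so it also holds for $g=1$. That proves \eqref{eq_coset}.\medskip

Now take $\zeta\in\xi+\z^\perp$, fix $i$ and choose $j$ as in \eqref{eq_centre}. The functionals $\zeta$ and $\xi$ agree on $\z_j\cap\g_i$. So some functional on $\g_j$ agrees with $\zeta$ on $\g_i$ and with $\xi$ on $\z_j$. It lies in $X_j$ by \eqref{eq_coset}, and therefore $\zeta_i\in X_i$. Hence $X=\xi+\z^\perp$.\medskip

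Finally, let $Y$ be any $G$-stable closed subset and put $C=\{c\in\z^*\mid\tau^{-1}(c)\subseteq Y\}$. If $\sigma$ is a linear section of $\tau$, then $C=\bigcap_{\theta\in\z^\perp}\{c\mid\sigma(c)+\theta\in Y\}$, so $C$ is closed. By what we just proved,
$$
Y=\tau^{-1}(C)\cup(Y\cap\{0\}).
$$
Conversely, all sets listed in the theorem are closed and $G$-stable. Along a descending chain of sets $Y$, both $C\subseteq\z^*$ and $Y\cap\{0\}$ descend, and both stabilise because $\dim\z^*\leq1$.
\end{proof}

Together with the reductions of Section~\ref{sec_structure}, Theorems~\ref{thm_one} and~\ref{thm_many} prove the Main Theorem.

\section{Further questions}

\subsection*{Characteristic two}
In characteristic $2$, the orthogonal and symplectic Lie algebras have proper stable subspaces that are not central, so Lemma~\ref{lm_simple} fails for them. Can orbit closures in higher multiplicity still be described by cosets of stable subspaces of $V$?

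\subsection*{Non-diagonal embeddings}
The results of \cite{pp} also cover chains of simple Lie algebras in characteristic $0$ that are not diagonal. In that setting the commuting embeddings $\varphi_k$ need not exist. Is there an equally short argument for such chains that works in positive characteristic?

\begin{thebibliography}{BDDE}

\bibitem[BZ]{bz}
A.~A. Baranov and A.~G. Zhilinskii, \emph{Diagonal direct limits of simple Lie algebras}, Comm. Algebra \textbf{27} (1999), 2749--2766.

\bibitem[Bi]{bik}
A. Bik, \emph{Noetherianity up to conjugation of locally diagonal inverse limits}, arXiv:1802.10337.

\bibitem[BDDE]{bdde}
A. Bik, A. Danelon, J. Draisma and R.~H. Eggermont, \emph{Universality of high-strength tensors}, arXiv:2105.00016.

\bibitem[Bo]{borel}
A. Borel, \emph{Linear algebraic groups}, 2nd ed., Graduate Texts in Mathematics 126, Springer, 1991.

\bibitem[Br]{brauer}
R. Brauer, \emph{A note on systems of homogeneous algebraic equations}, Bull. Amer. Math. Soc. \textbf{51} (1945), 749--755.

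\bibitem[Dr]{draisma}
J. Draisma, \emph{Topological Noetherianity of polynomial functors}, J. Amer. Math. Soc. \textbf{32} (2019), 691--707.

\bibitem[Eg]{eggermont}
R.~H. Eggermont, \emph{Finiteness properties of congruence classes of infinite matrices}, Linear Algebra Appl. \textbf{484} (2015), 290--303; arXiv:1411.0526.

\bibitem[ES]{es}
R.~H. Eggermont and A. Snowden, \emph{Topological noetherianity for algebraic representations of infinite rank classical groups}, arXiv:1708.06420.

\bibitem[PP]{pp}
I. Penkov and A. Petukhov, \emph{On ideals in the enveloping algebra of a locally simple Lie algebra}, arXiv:1210.0466.

\bibitem[Ra]{ragozin}
D.~L. Ragozin, \emph{Central measures on compact simple Lie groups}, J. Funct. Anal. \textbf{10} (1972), 212--229.

\bibitem[Sp]{springer}
T.~A. Springer, \emph{Linear algebraic groups}, 2nd ed., Progress in Mathematics 9, Birkh\"auser, 1998.

\bibitem[Wr]{wright}
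A. Wright, \emph{Sums of adjoint orbits and $L^2$-singular dichotomy for $SU(m)$}, arXiv:0910.1856.

\end{thebibliography}
\end{document}
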